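\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}


\begin{document}

\title[Graphs induced by self-similar sets]{Hyperbolic and non-hyperbolic graphs induced by self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two graphs that record the intersections of the cells of a self-similar set $K$. We prove that they are hyperbolic, with boundary $K$, for every connected $K$ in the plane, for every $K$ of positive Hausdorff measure in its dimension, and for finite non-recurrent overlaps. We also show that hyperbolicity can fail: for three similitudes of the line with a one-point overlap, for connected sets in $\R^3$, and for sets of almost full dimension.
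\end{abstract}

\maketitle

\section{Introduction}

An iterated function system (IFS) $\{S_j\}_{j\in\Sigma}$ of finitely many contractive similitudes of $\R^d$ codes its self-similar set $K$ by a tree of words. The boundary of this tree does not see how the pieces of $K$ are glued together. For the Sierpinski gasket, Kaimanovich \cite{Ka} restored this information by joining words whose cells intersect, and obtained a hyperbolic graph with the gasket as its boundary. Lau and Wang \cite{LW1} did the same under the open set condition. Wang \cite{W} then treated the case where the IFS satisfies the weak separation condition (WSC) or $K$ has positive Lebesgue measure.

Later, Lau and Wang \cite{LW2} removed all hypotheses by changing the graph: they also join disjoint cells that are close to each other. The original graph, which depends only on the contraction ratios and the gluing, is less well understood. Kigami \cite{Ki} related the hyperbolicity of such graphs to the existence of metrics adapted to a partition. Kong, Lau and Wang \cite{KLW} proved hyperbolicity for post-critically finite (p.c.f.) systems, and under a separation condition which for the graph below amounts to the WSC. In their general setting of nested families of compact sets they also showed that hyperbolicity may fail \cite[Example 6.1]{KLW}. We know of no earlier non-hyperbolic example generated by similitudes. In this paper we work with the original graph. We enlarge the class where it is known to be hyperbolic, and we construct such examples.

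We use the setting of \cite{W}, and assume that $K$ is not a single point. Let $r_j$ be the ratio of $S_j$ and $r=\min_j r_j$. For a word $\bi=i_1\cdots i_k$ put $S_\bi=S_{i_1}\circ\cdots\circ S_{i_k}$, $r_\bi=r_{i_1}\cdots r_{i_k}$ and $K_\bi=S_\bi(K)$. Let $\J_0$ consist of the empty word $o$, and let
\[
\J_n=\{i_1\cdots i_k:\ r_{i_1\cdots i_k}\le r^n<r_{i_1\cdots i_{k-1}}\},\qquad n\ge1 .
\]
Thus $r^{n+1}<r_\bi\le r^n$ for $\bi\in\J_n$. Identifying the words of $\J_n$ that define the same map gives a set $X_n$, and we put $X=\bigcup_n X_n$. Each $x\in X_n$ has a map $S_x$, a \emph{cell} $K_x=S_x(K)$ and a \emph{level} $|x|=n$. There are two edge sets on $X$.
\begin{itemize}
\item $\E$ consists of \emph{vertical} edges, which join the class of a word in $\J_{n+1}$ to the class of its prefix in $\J_n$, and \emph{horizontal} edges, which join distinct $x,y$ of the same level with $K_x\cap K_y\ne\emptyset$.
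\item $\E^\diamond$ joins all $x,y$ of consecutive levels with $K_x\cap K_y\ne\emptyset$.
\end{itemize}

Let $\pi:\Sigma^\infty\to K$ be the coding map and $\sigma$ the shift, and put
\[
\mathcal C=\pi^{-1}\Big(\bigcup_{i\ne j}K_i\cap K_j\Big),\qquad \mathcal P=\bigcup_{k\ge0}\sigma^k(\mathcal C).
\]
We say that the overlaps are \emph{finite and non-recurrent} if $\mathcal C$ is finite and each of its points is isolated in $\mathcal P$.

\begin{theorem}\label{main1}
The graphs $(X,\E)$ and $(X,\E^\diamond)$ are hyperbolic in each of the following cases:
\begin{enumerate}
\item[(i)] $\mathcal H^s(K)>0$, where $s=\dim_HK$;
\item[(ii)] $K$ is a connected subset of $\R^2$;
\item[(iii)] the overlaps are finite and non-recurrent.
\end{enumerate}
\end{theorem}

Case (i) contains both cases of \cite[Theorem 1.1]{W}, since the WSC implies $\mathcal H^s(K)>0$ \cite{Z}. It is strictly more general by \cite[Proposition 3.3]{FF}. Case (ii) involves no condition on the overlaps or on the measure of $K$. Case (iii) contains the p.c.f.\ systems, which are those with $\mathcal P$ finite.

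\begin{theorem}\label{main2}
For every IFS of similitudes, $(X,\E)$ is hyperbolic if and only if $(X,\E^\diamond)$ is. In that case there is a homeomorphism $\Phi$ from the boundary of either graph onto $K$ such that
\begin{equation}\label{holder}
|\Phi(\xi)-\Phi(\eta)|\le C\,r^{|\xi\wedge\eta|},
\end{equation}
where $|\xi\wedge\eta|$ is the Gromov product. The reverse inequality holds, with another constant, if and only if
\begin{itemize}
\item[(H$'$)] there are $c,k>0$ such that, for every $n$, any $x,y\in X_n$ with $\dist(K_x,K_y)<cr^n$ are at distance at most $k$ in $(X,\E)$.
\end{itemize}
\end{theorem}

The sufficient condition (H) of \cite{LW1,W} is the case $k=1$ of (H$'$). Our last theorem shows that Theorem \ref{main1} does not extend to all self-similar sets, and it marks a limit for each of the three cases.

\begin{theorem}\label{main3}\leavevmode
\begin{enumerate}
\item[(a)] Let $\theta=\theta_0\theta_1\cdots\in\{0,1\}^\infty$ have infinitely many $1$'s, and put $\tau=\sum_n\theta_n10^{-n}$. For almost every $\lambda\in(0,1/10)$, the IFS
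\[
x/10,\qquad x/10+1,\qquad \lambda(x-\tau)+1
\]
has $\bigcup_{i\neq j}K_i\cap K_j=\{1\}$, and both graphs have bounded degree. They are hyperbolic if and only if the runs of zeros in $\theta$ have bounded length.
\item[(b)] There is an IFS of homotheties of $\R^3$ for which $K$ is connected and neither graph is hyperbolic.
\item[(c)] For all $d\ge1$ and $\varepsilon>0$ there is an IFS of homotheties of $\R^d$ with a common ratio for which $\dim_HK>d-\varepsilon$ and neither graph is hyperbolic.
\end{enumerate}
\end{theorem}

Wang \cite{W} asked whether bounded degree implies the WSC, and whether his hypotheses are necessary for hyperbolicity. Negative answers to both questions already follow by applying \cite{KLW} to the p.c.f.\ example of Kamalutdinov and Tetenov \cite{KT}. Part (a) shows that bounded degree does not even imply hyperbolicity, and that some hypothesis is indispensable.

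Section 2 collects the facts we need on hyperbolic graphs, and Section 3 gives criteria for and against hyperbolicity. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections 4, 5 and 6. We close with two questions.

\section{Hyperbolic Graphs and Their Boundaries}

Let $G$ be a connected graph in which each vertex has finite degree, with graph metric $\varrho$ and root $o$. Write $|x|=\varrho(o,x)$ and
\[
|x\wedge y|=\tfrac12\big(|x|+|y|-\varrho(x,y)\big).
\]
The graph is \emph{hyperbolic} if there is $\delta\ge0$ with $|x\wedge y|\ge\min\{|x\wedge z|,|z\wedge y|\}-\delta$ for all $x,y,z$. Repeated bisection then gives
\begin{equation}\label{bisect}
|x_0\wedge x_\ell|\ge\min_{1\le j\le\ell}|x_{j-1}\wedge x_j|-\delta\lceil\log_2\ell\rceil .
\end{equation}

The \emph{boundary} $\partial G$ of a hyperbolic graph is the set of sequences $(x_n)$ with $|x_n\wedge x_m|\to\infty$ as $n,m\to\infty$, two sequences being identified when $|x_n\wedge y_n|\to\infty$. We use the following standard facts \cite{CDP}.
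\begin{itemize}
\item The Gromov product extends to $\partial G$. If $(x_n)$ and $(y_n)$ represent $\xi\ne\eta$, then $|\xi\wedge\eta|$ differs from $\liminf|x_n\wedge y_n|$ by a bounded amount.
\item For small $a>0$, the function $e^{-a|\xi\wedge\eta|}$ is comparable to a metric, in which $\partial G$ is compact. So \eqref{holder} is a H\"older estimate.
\item Every point of $\partial G$ is represented by a geodesic ray from $o$.
\item A quasi-isometry between graphs preserves hyperbolicity, and its action on sequences induces a homeomorphism of the boundaries.
\end{itemize}

\section{Criteria for the Induced Graphs}

Let $\varrho$ and $\varrho^\diamond$ be the metrics of $(X,\E)$ and $(X,\E^\diamond)$. In both, the level of a vertex is its distance from $o$. For a finite or infinite word $\omega$, we denote by $\omega[n]$ its prefix in $\J_n$, when there is one.

\begin{lemma}\label{qi}
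For every IFS, $\frac12\varrho\le\varrho^\diamond\le2\varrho$. Hence one graph is hyperbolic if and only if the other is.
\end{lemma}

\begin{proof}
Vertical edges belong to $\E^\diamond$. Suppose $K_x\cap K_y\neq\emptyset$, and let $y'$ be a vertical neighbour of $y$ of level $|y|-1$. Then $K_{y'}\supset K_y$ meets $K_x$. If $|x|=|y|$, then $x,y',y$ is a path in $\E^\diamond$. If $|x|=|y|-1$, then $\varrho(x,y')\le1$, so $\varrho(x,y)\le2$.
\end{proof}

It is therefore enough to study $(X,\E)$. A \emph{chain} of length $\ell$ is a sequence of $\ell+1$ vertices of one $X_n$, or words of one $\J_n$, in which consecutive cells intersect. Repetitions are allowed. Let $\psi(\ell)$ be the largest value of $\varrho(x_0,x_\ell)$ over all chains $x_0,\dots,x_\ell$.

\begin{lemma}\label{crit}
If $\psi(\ell)<\ell$ for some $\ell$, then $(X,\E)$ is hyperbolic. If $(X,\E)$ is hyperbolic, then $\psi(\ell)=O(\log\ell)$.
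\end{lemma}

\begin{proof}
By \cite[Theorem 3.1]{W} (see also \cite[Theorem 2.11]{KLW}), $(X,\E)$ is hyperbolic if and only if the geodesics that consist of horizontal edges have bounded length. If $\psi(\ell)<\ell$, no such geodesic has length $\ell$ or more. For the second assertion, a chain of level $n$ has $|x_{j-1}\wedge x_j|\ge n-\frac12$, so \eqref{bisect} gives $\varrho(x_0,x_\ell)\le1+2\delta\lceil\log_2\ell\rceil$.
\end{proof}

The WSC bounds the number of vertices of level $n$ whose cells meet a ball of radius $r^n$. For hyperbolicity it suffices to count disjoint cells:
\begin{itemize}
\item[(P)] \emph{there is $\gamma$ such that, for every $n$, no closed ball of radius $r^n$ meets more than $\gamma$ pairwise disjoint cells of level $n$.}
\end{itemize}
The next proposition is implicit in the discussion of condition (C) in \cite[Section 4]{W}, and its proof follows \cite{LW1,LW2}.

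\begin{prop}\label{packing}
Condition {\rm(P)} implies that $(X,\E)$ is hyperbolic.
\end{prop}

\begin{proof}
Let $x_0,\dots,x_\ell$ be a chain of level $n$, and let $m\ge0$ be the least integer with $(\ell+1)r^m\diam K\le1$. If $n<m$, then $\varrho(x_0,x_\ell)\le2m$. Otherwise choose an ancestor $y_j\in X_{n-m}$ of each $x_j$. The cells $K_{x_j}$ lie in one ball of radius $r^{n-m}$, so the $y_j$ form a chain whose cells all meet this ball. Take a shortest chain from $y_0$ to $y_\ell$ among the $y_j$. Its cells of even index are pairwise disjoint, so its length is less than $2\gamma$. Thus $\psi(\ell)\le2m+2\gamma=O(\log\ell)$, and Lemma \ref{crit} applies.
\end{proof}

To disprove hyperbolicity we will count letters.

\begin{lemma}\label{count}
Mark some letters of $\Sigma$, and let $\nu(\bi)$ be the number of marked letters in $\bi$. Suppose that
\begin{enumerate}
\item[(1)] there is $C$ such that $|\nu(\bi)-\nu(\bj)|\le C$ for all $n$ and all $\bi,\bj\in\J_n$ with $K_\bi\cap K_\bj\ne\emptyset$;
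\item[(2)] for every $\ell$ there is a chain $\bi_0,\dots,\bi_\ell$ with $\nu(\bi_k)=k$ for $0\le k\le\ell$.
\end{enumerate}
Then $(X,\E)$ is not hyperbolic.
\end{lemma}

\begin{proof}
Define $\nu$ on $X$ by choosing one word for each vertex. By (1), another choice changes each value by at most $C$. There is a constant $C_1$ such that each word of $\J_{n+1}$ is at most $C_1$ letters longer than its prefix in $\J_n$. So $\nu$ changes by at most $2C+C_1$ along any edge, and (2) gives $\ell\le2C+(2C+C_1)\psi(\ell)$. Now use Lemma \ref{crit}.
\end{proof}

\section{Hyperbolicity of the Induced Graphs}

We prove Theorem \ref{main1}, leaving the planar case to the end.

\begin{proof}[Proof of Theorem \ref{main1}(i)]
For any self-similar set $K$, with $s=\dim_HK$, the measure $\mathcal H^s$ agrees with the $s$-dimensional Hausdorff content on measurable subsets of $K$. This is due to Farkas; see \cite[Lemma 1.1 and Corollary 2.3]{FF}. In particular, $\mathcal H^s(A)\le(\diam A)^s$ for compact $A\subset K$. Let $A$ be a union of $k$ disjoint cells of level $n$ that meet a ball of radius $r^n$. Then
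\[
k\,r^{(n+1)s}\mathcal H^s(K)\le\mathcal H^s(A)\le\big(2(1+\diam K)r^n\big)^s .
\]
So (P) holds, and Proposition \ref{packing} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(iii)]
Choose $M\ge1$ such that an element of $\mathcal C$ and an element of $\mathcal P$ coincide whenever their first $M$ letters do. We claim that if $\bi,\bj,\bk$ is a chain in $\J_n$ with $n\ge M$, then the cells of $\bi[n-M]$ and $\bk[n-M]$ intersect.

We may assume $\bi\ne\bj\ne\bk$. Let $u$ be the longest common prefix of $\bi,\bj$, and $u'$ that of $\bj,\bk$. By symmetry, assume that $u'$ is $h\ge0$ letters longer than $u$. No word of $\J_n$ is a proper prefix of another. Hence a point $p\in K_\bi\cap K_\bj$ has an address $u\omega$ that begins with $\bj$ and has $\omega\in\mathcal C$. Likewise, a point $p'\in K_\bj\cap K_\bk$ has an address $u'\omega'$ that begins with $\bj$ and has $\omega'\in\mathcal C$.

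If $\bj$ has at least $M$ letters after $u'$, then $\sigma^h\omega$ and $\omega'$ share their first $M$ letters, so they are equal. Then $p=p'$ and $K_\bi\cap K_\bk\neq\emptyset$. Otherwise $\bj[n-M]$, which is at least $M$ letters shorter than $\bj$, is a prefix of $u'$, and so it equals $\bk[n-M]$. The claim follows in both cases.

By the claim, a chain of length $2^k$ can be halved by going up $M$ levels. Doing this $k$ times, or passing through $o$ if $n<Mk$, we get $\psi(2^k)\le2Mk+1$. Lemma \ref{crit} completes the proof.
\end{proof}

Case (ii) rests on the following analogue of the Steinhaus theorem.

\begin{theorem}\label{steinhaus}
Let $K\subset\R^2$ be a connected self-similar set that is not contained in a line. Then $K\cap g(K)\ne\emptyset$ for every similitude $g$ sufficiently close to the identity.
\end{theorem}

The closest result we know is that of Bandt and Rao \cite{BR}, who used plane topology to show that finite overlaps imply the open set condition for connected planar sets. We identify $\R^2$ with $\mathbb C$, and begin with a lemma in the spirit of Hopf's chord theorem \cite{Hopf}.

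\begin{lemma}\label{chord}
Let $\Gamma:[0,1]\to\mathbb C$ be continuous, and suppose that $\re\Gamma(0)=\re\Gamma(1)\le\re\Gamma(t)$ for all $t$. If $0<h<|\Gamma(1)-\Gamma(0)|$, then two points of the curve differ by $\ii h$.
\end{lemma}

\begin{proof}
After reversing the curve if necessary, $\Gamma(1)-\Gamma(0)=\ii H$ with $H>h$. Let $m\in(0,1)$ be a maximum point of $\re\Gamma$. Suppose that $F(s,t)=\Gamma(t)-\Gamma(s)-\ii h$ has no zero on the rectangle $[0,m]\times[m,1]$. We have $F(0,1)=\ii(H-h)$ and $F(m,m)=-\ii h$. These two corners split the boundary into two paths. On the one formed by the sides $s=0$ and $t=m$ we have $\re F\ge0$, and on the other $\re F\le0$. So the image of the boundary has winding number $\pm1$ about $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steinhaus}]
Suppose that $g_k\to\mathrm{id}$ and $K\cap g_k(K)=\emptyset$. The indicator functions of $g_k(K)$ converge in $L^1$ to that of $K$, so $K$ has zero area.

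\smallskip
\emph{Step 1. After a rotation of coordinates, there are continuous maps $f_m:K\to\mathbb C$ tending uniformly to the identity, and numbers $\eta_m>0$ tending to $0$, such that no two points of $f_m(K)$ differ by $\ii\eta_m$.}

For large $k$ the map $g_k$ preserves orientation. Write $g_k(z)=z+\varepsilon_kV_k(z)$, where $V_k(z)=A_kz+B_k$, $|A_k|+|B_k|=1$ and $\varepsilon_k\to0^+$. Along a subsequence, $V_k\to V\ne0$. Choose $z_0\in K$ with $V(z_0)\neq0$, and let $w_m$ consist of the first $m$ letters of an address of $z_0$. Choose $k(m)\ge m$ so that $\delta_m=\varepsilon_{k(m)}/r_{w_m}\to0$, and put
\[
h_m=S_{w_m}^{-1}\circ g_{k(m)}\circ S_{w_m}.
\]
Since $K_{w_m}\subset K$, we have $K\cap h_m(K)=\emptyset$. The map $h_m$ preserves orientation. If $O_m$ is the orthogonal part of $S_{w_m}$, then
\[
h_m(z)=z+\delta_mO_m^{-1}V_{k(m)}(S_{w_m}z)=:z+\delta_m(a_mz+b_m).
\]
Now $V_{k(m)}(S_{w_m}z)\to V(z_0)$ locally uniformly. Hence $a_m\to0$ and, along a subsequence, $b_m\to b\ne0$. Rotating the coordinates and rescaling $\delta_m$, we may assume $b=\ii$.

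Fix a disc that contains $K$ and all $h_m(K)$. On it define, for large $m$,
\[
F_m(z)=\frac{b_m}{a_m}\log\Big(1+\frac{a_mz}{b_m}\Big),\qquad v_m=\frac{b_m}{a_m}\log(1+\delta_ma_m),
\]
using the principal logarithm. If $a_m=0$, take $F_m(z)=z$ and $v_m=\delta_mb_m$. The maps $F_m$ are injective and tend uniformly to the identity, and $v_m=\delta_m(\ii+o(1))$. From
\[
1+a_mh_m(z)/b_m=(1+\delta_ma_m)(1+a_mz/b_m)
\]
we get $F_m\circ h_m=F_m+v_m$ on $K$. So $F_m(K)$ and $F_m(K)+v_m$ are disjoint. Take $\eta_m=|v_m|$ and $f_m=(\ii\eta_m/v_m)F_m$.

\smallskip
\emph{Step 2. Every vertical section of $K$ is convex.}

Let $z\ne z'$ be points of $K$ with $\re z=\re z'$. A connected self-similar set is arcwise connected \cite{Ha}, so there is an injective curve $\Gamma:[0,1]\to K$ from $z$ to $z'$. It suffices to show that $\re\Gamma$ is constant.

Suppose that $\re\Gamma>c>\re z$ on an interval $[s_0,t_0]$ with $s_0<t_0$. For large $m$, the curve $\Gamma_m=f_m\circ\Gamma$ has real part greater than $c$ on $[s_0,t_0]$, and less than $c$ at $0$ and $1$. Let $(s_m,t_m)$ be the component of $\{\re\Gamma_m>c\}$ that contains $[s_0,t_0]$. Then
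\[
|\Gamma_m(t_m)-\Gamma_m(s_m)|\ge\min_{s\le s_0,\ t\ge t_0}|\Gamma(t)-\Gamma(s)|-o(1),
\]
and the minimum is positive because $\Gamma$ is injective. For large $m$, Lemma \ref{chord} applied on $[s_m,t_m]$ gives two points of $f_m(K)$ that differ by $\ii\eta_m$. This contradicts Step 1. If $\re\Gamma$ takes a value below $\re z$, argue in the same way with $-\Gamma_m$.

\smallskip
\emph{Step 3. $K$ is the graph of a function.}

As $K$ is not contained in a line, there is $\kappa>0$ such that every cell $K_x$ has width at least $\kappa\diam K_x$ in every direction. Cells are connected, so $I_x=\re K_x$ is an interval of length $|I_x|\ge\kappa\diam K_x$. By Step 2 and Fubini's theorem, almost every vertical section of $K$ has at most one point. Hence $K_x\cap K_y\ne\emptyset$ whenever $I_x\cap I_y$ has positive length.

If the section over some $c$ had two points, it would have three, and these would lie in three pairwise disjoint cells. The three corresponding intervals contain $c$, so two of them overlap in positive length on the same side of $c$. This is impossible. Thus $K$ is the graph of a function $\varphi$ on the interval $\re K$, and $K_x$ is the part of this graph over $I_x$.

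\smallskip
\emph{Step 4. Conclusion.}

It is known that a self-similar graph of a continuous function is a segment \cite{MXZ}; we include a short argument. Given $u<u'$ in $\re K$, choose a level at which all $|I_x|\le u'-u$, and a minimal cover of $[u,u']$ by intervals $I_x$ of that level. No point lies in three of these intervals, and all of them lie in an interval of length $3(u'-u)$. Summing over the cover,
\[
|\varphi(u')-\varphi(u)|\le\sum\diam K_x\le\kappa^{-1}\sum|I_x|\le6\kappa^{-1}(u'-u).
\]
So $\varphi$ is Lipschitz, and $K$ has a tangent line at some point. The cells $K_x$ that contain this point have width $o(\diam K_x)$ in the normal direction as $|x|\to\infty$. This contradicts the choice of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(ii)]
If $K$ lies in a line, it is a segment and case (i) applies. Otherwise Theorem \ref{steinhaus} gives an open neighbourhood $U$ of the identity in the group of similitudes such that $K\cap g(K)\ne\emptyset$ for all $g\in U^{-1}U$. The set $\mathcal G$ of similitudes $g$ with ratio in $[r,1/r]$ and $\dist(K,g(K))\le2/r$ is compact. Cover it by finitely many sets $g_1U,\dots,g_\gamma U$.

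Suppose that the cells of $x_0,\dots,x_\gamma\in X_n$ meet a ball of radius $r^n$. All the maps $S_{x_0}^{-1}S_{x_j}$ belong to $\mathcal G$, so two of them, with indices $j\ne k$, lie in the same set of the cover. Then $S_{x_j}^{-1}S_{x_k}\in U^{-1}U$, and $K_{x_j}\cap K_{x_k}\ne\emptyset$. So (P) holds.
\end{proof}

\begin{remark}\label{third}
If all the $S_j$ have the same linear part, the maps $S_{x_j}^{-1}S_{x_k}$ are translations. The last argument then gives hyperbolicity in any $\R^d$ as soon as $K-K$ is a neighbourhood of $0$. This applies to $\{qx,\,qx+1,\,qx+t\}$ for all $q\in[1/3,1)$ and $t\in\R$, because the sums $\sum_{n\geq0}\epsilon_nq^n$ with $\epsilon_n\in\{0,\pm1\}$ fill an interval about $0$.
\end{remark}

\section{Identification of the Boundaries}

The map $\Phi$ below is the one used in \cite{LW1,W,KLW}.

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion is Lemma \ref{qi}. Assume that the graphs are hyperbolic. Let $x=z_0,\dots,z_m=y$ be a geodesic in either of them. Consecutive cells along it intersect, and with $j_0=(|x|-|y|+m)/2$ we have
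\[
|z_j|\ge\max\{|x|-j,\ |y|-m+j\}=|x\wedge y|+|j-j_0|.
\]
Therefore
\[
\diam(K_x\cup K_y)\le\sum_j\diam K_{z_j}\le\frac{2\diam K}{1-r}\,r^{|x\wedge y|}.
\]
It follows that the cells along any sequence representing $\xi$ converge to a point $\Phi(\xi)\in K$, that this point depends only on $\xi$, and that \eqref{holder} holds.

For $\omega\in\Sigma^\infty$, the ray $(\omega[n])_n$ is sent to $\pi(\omega)$, so $\Phi$ is onto. Every boundary point of $(X,\E)$ is represented by a ray of vertical edges, and by Lemma \ref{qi} the same is true for $(X,\E^\diamond)$. If such rays $(x_n)$ and $(y_n)$ represent $\xi$ and $\eta$, then $\Phi(\xi)\in K_{x_n}$ and $\Phi(\eta)\in K_{y_n}$ for all $n$. So $\Phi(\xi)=\Phi(\eta)$ implies $\varrho(x_n,y_n)\le1$ for all $n$, whence $\xi=\eta$. By compactness, $\Phi$ is a homeomorphism.

Assume (H$'$), and let $\xi\ne\eta$. The reverse of \eqref{holder} is clear if $|\Phi(\xi)-\Phi(\eta)|\ge c$. Otherwise choose $n$ with $cr^{n+1}\le|\Phi(\xi)-\Phi(\eta)|<cr^n$. Then $\varrho(x_n,y_n)\le k$, so $|x_n\wedge y_n|\ge n-k$ in either graph. Gromov products do not decrease along rays. Hence $|\xi\wedge\eta|\ge n-O(1)$, which gives the reverse inequality.

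Conversely, assume the reverse inequality, and let $x,y\in X_n$ satisfy $\dist(K_x,K_y)<r^n$. There are vertical rays $(x_m)$ through $x$ and $(y_m)$ through $y$ whose limits satisfy $|\Phi(\xi)-\Phi(\eta)|<r^n$. Then $|x_m\wedge y_m|\ge n-O(1)$ for large $m$. Since $|x\wedge x_m|=|y\wedge y_m|=n$, hyperbolicity gives $|x\wedge y|\ge n-O(1)$. So $\varrho(x,y)$ is bounded.
\end{proof}

\section{Non-hyperbolic Examples}

In each example we prescribe one coincidence of addresses, and use a parameter to exclude accidental ones. This strategy comes from the transversality method \cite{PS} and the general position argument of \cite{KT}. The use of a recurrent address to destroy separation goes back to \cite{BR}. The following lemma lets us dispense with transversality estimates by passing to higher derivatives, an idea also used for analytic families in \cite{Hoc}.

\begin{lemma}\label{zeros}
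Let $U\subset\mathbb C$ be an open disc, and let $\mathcal F$ be a separable set of bounded holomorphic functions on $U$, with the supremum metric. Then
\[
Z(\mathcal F)=\{z\in U:\ f(z)=0\text{ for some }f\in\mathcal F,\ f\not\equiv0\}
\]
satisfies $\dim_HZ(\mathcal F)\le\dim_H\mathcal F$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $Z_k=\{(f,z)\in\mathcal F\times U: f^{(k-1)}(z)=0\ne f^{(k)}(z)\}$. The projections of these sets to $U$ cover $Z(\mathcal F)$. Fix $(f_0,z_0)\in Z_k$, and put $c=|f_0^{(k)}(z_0)|$. By Cauchy's estimates there are a neighbourhood $W$ of $f_0$ and a disc $U_0$ about $z_0$, relatively compact in $U$, such that $|f^{(k)}(z)-f_0^{(k)}(z_0)|\le c/2$ on $W\times U_0$. For $(f,z)$ and $(g,w)$ in $Z_k\cap(W\times U_0)$, integration along the segment from $z$ to $w$ gives
\[
\frac c2|z-w|\le|f^{(k-1)}(w)|=|f^{(k-1)}(w)-g^{(k-1)}(w)|\le C\|f-g\|.
\]
So on $Z_k\cap(W\times U_0)$ the point $z$ is a Lipschitz function of $f$. By separability, countably many such sets cover $Z_k$, and the lemma follows.
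\end{proof}

All families to which we apply the lemma are totally bounded, hence separable.

The first two examples share a construction. Let $0<q<1$, and let $D\subset\mathbb Z^d$ be a finite set containing $0$ and a vector $p\neq0$. Fix $\theta\in D^\infty$ and put $\tau=\sum_{n\ge0}\theta_nq^n$. On the alphabet $\Sigma=D\cup\{*\}$, with $*$ as the marked letter, consider
\begin{equation}\label{family}
S_a(x)=qx+a\quad(a\in D),\qquad S_*(x)=\lambda(x-\tau)+p,
\end{equation}
where $0<\lambda<q$. Write $\pi_\lambda$ for the coding map. The sequences
\[
\alpha=p\,0^\infty\qquad\text{and}\qquad\beta=*\,\theta
\]
are both addresses of $p$.

\begin{lemma}\label{chains}
If $\theta$ contains the word $p\,0^M$ for every $M$, then \eqref{family} satisfies condition {\rm(2)} of Lemma \ref{count}.
\end{lemma}

\begin{proof}
For every $M$, the sequence $\beta$ begins with $v\,p\,0^M$ for some word $v$, and $\nu(v)=1$. Choose such pairs $(v_k,M_k)$ in the order $k=\ell,\ell-1,\dots,1$, taking $M_k$ so large that $q^{M_k}\le r\,r_{v_{k+1}\cdots v_\ell}$. Put $w=v_1\cdots v_\ell$, choose $n$ with $r\,r_w\le r^n<r_w$, and let
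\[
\bi_k=(v_1\cdots v_k\alpha)[n],\qquad 0\le k\le\ell .
\]
Since $r_{v_1\cdots v_k}>r^n$, the word $\bi_k$ extends $v_1\cdots v_k$. So $\nu(\bi_k)=k$.

For $k\ge1$, the sequences $v_1\cdots v_k\alpha$ and $v_1\cdots v_{k-1}\beta$ share the prefix $v_1\cdots v_k\,p\,0^{M_k}$, whose ratio is at most $r\,r_w\le r^n$. Hence $\bi_k=(v_1\cdots v_{k-1}\beta)[n]$. Both $K_{\bi_{k-1}}$ and $K_{\bi_k}$ therefore contain $S_{v_1\cdots v_{k-1}}(p)$.
\end{proof}

Next we expand $\pi_\lambda(\omega)$ in powers of $\lambda$. Write $\omega=u_0*u_1*u_2\cdots$, where the $u_k$ are words over $D$, possibly empty. If the number $\nu(\omega)$ of stars is finite, then the last word $u_{\nu(\omega)}$ is infinite. Let $n_k$ be the number of letters from $D$ before the $k$-th star. Put $y_k=S_{u_k}(p)=\pi_\lambda(u_k\alpha)$ if $u_k$ is finite, and $y_k=\pi_\lambda(u_k)$ if it is infinite. These points do not depend on $\lambda$. Iterating the identity
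\[
\pi_\lambda(u_0*\omega')=S_{u_0}(p)+\lambda q^{n_1}\big(\pi_\lambda(\omega')-\tau\big),
\]
we obtain
\begin{equation}\label{series}
\pi_\lambda(\omega)=y_0+\sum_{1\le k\le\nu(\omega)}q^{n_k}(y_k-\tau)\lambda^k .
\end{equation}
The coordinates of these functions are holomorphic and uniformly bounded on $U=\{\lambda\in\mathbb C:|\lambda|<q\}$. Since $|\lambda|<q$, two sequences with the same first $n$ letters give functions within $Cq^n$ of each other on $U$.

\begin{proof}[Proof of Theorem \ref{main3}(a)]
Here $D=\{0,1\}$, $p=1$ and $q=1/10$. The family $\mathcal F$ of all differences $\lambda\mapsto\pi_\lambda(\omega)-\pi_\lambda(\omega')$ is covered by $9^n$ sets of diameter $O(10^{-n})$. So $\dim_H\mathcal F<1$, and by Lemma \ref{zeros} almost every $\lambda\in(0,1/10)$ lies outside $Z(\mathcal F)$. Fix such a $\lambda$.

Suppose that $\pi_\lambda(\omega)=\pi_\lambda(\omega')$, where $\omega$ and $\omega'$ have different first letters. Then the two series \eqref{series} have the same coefficients. We use primes for the data of $\omega'$. The coding map is injective on $\{0,1\}^\infty$, so at least one of the sequences contains a star. If both do, the constant terms give $u_0\alpha=u_0'\alpha$. Comparing the positions of the last $1$ gives $u_0=u_0'$, so the first letters agree, a contradiction.

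We may thus assume that $\omega'$ contains a star and $\omega$ does not. The constant terms give $\omega=u_0'\alpha$, so $u_0'$ is empty and $\omega=\alpha$. The coefficient of $\lambda$ gives $y_1'=\tau$. Since $\theta$ has infinitely many $1$'s, the word $u_1'$ must be infinite and equal to $\theta$. So $\omega'=\beta$. We have shown that $\mathcal C=\{\alpha,\beta\}$, and that the overlap is the single point $1$.

Consequently, if $\bi\ne\bj$ in $\J_n$ have intersecting cells, then
\begin{equation}\label{edges}
\{\bi,\bj\}=\{(u\alpha)[n],\ (u\beta)[n]\},
\end{equation}
where $u$ is a proper prefix of both words. Their cells then meet in exactly one point, so distinct words of $\J_n$ are distinct vertices. Given $\bi$, the word $u$ ends just before the last $1$ of $\bi$ or just before its last star. So a vertex has at most two horizontal neighbours, and it has boundedly many vertical ones. Thus $(X,\E)$ has bounded degree, and by Lemma \ref{qi} so has $(X,\E^\diamond)$.

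By \eqref{edges}, condition (1) of Lemma \ref{count} holds with $C=1$. If the runs of zeros in $\theta$ are unbounded, Lemma \ref{chains} gives condition (2), and the graphs are not hyperbolic. If the runs are bounded, then $\alpha$ and $\beta$ are isolated in $\mathcal P=\{\alpha,\beta,0^\infty\}\cup\{\sigma^k\theta:k\ge0\}$, and Theorem \ref{main1}(iii) applies.
\end{proof}

For a connected set, the family of all differences is too large for Lemma \ref{zeros} to help. In three dimensions we can choose, for each pair of addresses, a coordinate that the pair uses rarely.

\begin{proof}[Proof of Theorem \ref{main3}(b)]
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. In \eqref{family} take
\[
q=1/1000,\qquad D=\{je_i:\ 0\le j\le999,\ i=1,2,3\},\qquad p=e_1,
\]
and let $\theta$ be the concatenation of the words $e_2e_3e_10^M$ for $M=1,2,\dots$. Each coordinate $\tau_i$ of $\tau$ is irrational, because its expansion in base $1000$ is not eventually periodic.

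The set $K$ contains the three segments $[0,1000]e_i$. Their union is connected and meets every $K_a$, $a\in\Sigma$, since $a\in K_a$ for $a\in D$ and $e_1\in K_*$. So the intersection graph of the pieces $K_a$ is connected, and $K$ is connected by Hata's criterion \cite{Ha}. In view of Lemma \ref{chains}, it remains to verify condition (1) of Lemma \ref{count} for some $\lambda$.

Call a pair $(\omega,\omega')$ \emph{$i$-sparse} if, for infinitely many $n$, at most $2n/3$ of the $2n$ letters in the first $n$ places of $\omega$ and $\omega'$ are non-zero multiples of $e_i$. By the pigeonhole principle, every pair is $i$-sparse for some $i$. Let $\mathcal F_i$ consist of the $i$-th coordinates of the functions $\pi_\lambda(\omega)-\pi_\lambda(\omega')$, taken over all $i$-sparse pairs.

Such a function depends only on the positions of the stars and the $i$-th coordinates of the other letters. For an $n$ as in the definition, there are at most $3^{2n}1000^{2n/3}=900^n$ possibilities for these data in the first $n$ places. Each possibility confines the function to a set of diameter $O(1000^{-n})$. For any $n_0$, the sets so obtained with $n\ge n_0$ cover $\mathcal F_i$. Hence
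\[
\dim_H\mathcal F_i\le\frac{\log900}{\log1000}<1 .
\]
By Lemma \ref{zeros} we can fix $\lambda\in(0,q)$ outside the three sets $Z(\mathcal F_i)$.

Let $\bi,\bj\in\J_n$ have intersecting cells, and extend them to addresses $\omega,\omega'$ of a common point. For some $i$, the $i$-th coordinates of the two series \eqref{series} have the same coefficients. Write $\nu=\nu(\omega)$ and $\nu'=\nu(\omega')$, and assume $\nu\le\nu'\le\infty$.

For $1\le k<\nu'$ the point $y_k'$ is rational. So the $i$-th coordinate of $y_k'-\tau$ is non-zero, which forces $k\le\nu$. Thus $\nu'\le\nu+1$. For $1\le k<\nu$ both $y_k$ and $y_k'$ are rational, so $(q^{n_k}-q^{n_k'})\tau_i$ is rational. Thus $n_k=n_k'$.

Finally, the $k$-th star of $\omega$ belongs to $\bi=\omega[n]$ exactly when $q^{n_k}\lambda^{k-1}>r^n$, and similarly for $\omega'$. For $k<\nu$ the two conditions coincide, and each sequence has at most two further stars. So $|\nu(\bi)-\nu(\bj)|\le2$.
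\end{proof}

In the last example the parameter is the common ratio. We need a power series that has few multiples with bounded coefficients.

\begin{lemma}\label{flat}
There is a series $t(z)=\sum_{n\ge1}t_nz^n$, $t_n\in\{0,\pm1\}$, and a constant $C_0$ with the following properties.
\begin{enumerate}
\item[(1)] For every $\ell$ there is $m\geq1$ such that $t_n=0$ for $m\le n<\ell m$.
\item[(2)] If $c(z)=\sum c_nz^n$ is holomorphic in the unit disc and all coefficients of $c(z)t(z)$ have modulus at most $B$, then $\sum|c_n|^2\le C_0B^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{BBMST} proved that there are $\Delta>\delta>0$ such that, for every $n\ge2$, some polynomial $P_n$ of degree $n$ with coefficients $\pm1$ satisfies $\delta\sqrt n\le|P_n(z)|\le\Delta\sqrt n$ on $|z|=1$. By Bernstein's inequality, $|P_n'|\le\Delta n^{3/2}$ on the closed unit disc. With $\epsilon=\delta/(2\Delta)<1/2$, it follows that on the circle $|z|=1-\epsilon/n$ we have $|P_n(z)|\ge\delta\sqrt n/2$ and $|z^n|\ge1/2$.

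Let $N_1=2$, $N_{k+1}=N_k^3$, and $t(z)=\sum_kz^{N_k}P_{N_k}(z)$. The non-zero coefficients lie in the disjoint blocks $[N_k,2N_k]$, which gives (1).

Put $R_k=1-\epsilon/N_k$. On $|z|=R_k$, the $k$-th block has modulus at least $\delta\sqrt{N_k}/4$. The earlier blocks contribute at most $2N_k^{1/3}$, and the later ones at most $(N_k/\epsilon)\exp(-\epsilon N_k^2)$. So $|t|\ge\delta\sqrt{N_k}/5$ on this circle for large $k$, and Parseval's identity gives
\[
\frac{\delta^2N_k}{25}\sum_n|c_n|^2R_k^{2n}\le\frac{B^2}{1-R_k^2}\le\frac{B^2N_k}{\epsilon}.
\]
Divide by $N_k$ and let $k\to\infty$ to obtain (2).
\end{proof}

\begin{prop}\label{homog}
Let $B\ge1$ be an integer. For almost every $q$ in $(0,1/(4B+3))$, the graphs of the IFS
\[
S_a(x)=qx+a\quad(a=0,1,\dots,B),\qquad S_*(x)=qx+t(q)
\]
are not hyperbolic.
\end{prop}

\begin{proof}
Here $\J_n=\Sigma^n$. We check the conditions of Lemma \ref{count}, with $*$ marked. Index sequences from $0$. The difference of the points with addresses $\omega$ and $\omega'$ is the value at $z=q$ of
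\[
f(z)=\sum_{n\ge0}\big(A_n+c_nt(z)\big)z^n .
\]
Here $c_n=\mathbf 1_{\{\omega_n=*\}}-\mathbf 1_{\{\omega'_n=*\}}$, and $A_n=\omega_n-\omega_n'$ with $*$ read as $0$. The pair $(A_n,c_n)$ takes $(2B+1)+2(B+1)=4B+3$ values. So on a disc $|z|<q_0$ with $q_0<1/(4B+3)$, these functions form a family of dimension at most $\log(4B+3)/\log(1/q_0)<1$.

By Lemma \ref{zeros}, for almost every $q<1/(4B+3)$, each such $f$ with $f(q)=0$ vanishes identically. In that case $c(z)t(z)=-\sum A_nz^n$ has coefficients bounded by $B$. By Lemma \ref{flat}(2), at most $C_0B^2$ of the $c_n$ are non-zero. This proves condition (1).

Given $\ell$, take $m$ from Lemma \ref{flat}(1). Let $t_n^\pm=\max\{\pm t_n,0\}\in\{0,1\}$, and consider the words of length $m$
\[
u=*\,t_1^-\cdots t_{m-1}^-,\qquad v=0\,t_1^+\cdots t_{m-1}^+ .
\]
Then $S_u(0)-S_v(0)=\sum_{n\ge\ell m}t_nq^n$. So for every word $w$ of length $(\ell-1)m$, the sequences
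\[
u\,w\,t^-_{\ell m}t^-_{\ell m+1}\cdots\qquad\text{and}\qquad v\,w\,t^+_{\ell m}t^+_{\ell m+1}\cdots
\]
are addresses of the same point. Hence $K_{uw}\cap K_{vw}\ne\emptyset$ for all $w$ of length at most $(\ell-1)m$. The words $\bi_k=u^kv^{\ell-k}$, $0\le k\le\ell$, therefore form a chain, and $\nu(\bi_k)=k$. This proves condition (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(c)]
In Proposition \ref{homog} the maps $S_0,\dots,S_B$ satisfy the open set condition. So $\dim_HK\ge\log(B+1)/\log(1/q)$, which exceeds $1-\varepsilon$ if $B$ is large and $q$ is close to $1/(4B+3)$. This settles $d=1$.

For $d>1$, choose finitely many homotheties $T_b$ of ratio $q$ with attractor $[0,1]^{d-1}$. The product maps $S_a\times T_b$ have attractor $K\times[0,1]^{d-1}$, whose dimension exceeds $d-\varepsilon$. Mark the letters $(*,b)$. Condition (1) of Lemma \ref{count} follows by projecting to the first coordinate, and condition (2) by keeping the second component of the words fixed.
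\end{proof}

We end with two questions that our results leave open.

\smallskip
\noindent\textbf{Question 1.} Are the graphs hyperbolic whenever $K\subset\R^d$ has $\dim_HK=d$?

\smallskip
\noindent\textbf{Question 2.} For which $q$ does $\{qx,\,qx+1,\,qx+t\}$ induce hyperbolic graphs for every $t$? This holds for all $q\ge1/3$ by Remark \ref{third}, and it fails for almost every $q<1/7$ by Proposition \ref{homog} with $B=1$.

\begin{thebibliography}{BBMST}

\bibitem[BBMST]{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba, \emph{Flat Littlewood polynomials exist}, Ann. of Math. 192 (2020), 977--1004.

\bibitem[BR]{BR} C. Bandt and H. Rao, \emph{Topology and separation of self-similar fractals in the plane}, Nonlinearity 20 (2007), 1463--1474.

\bibitem[CDP]{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

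\bibitem[FF]{FF} \'A. Farkas and J. M. Fraser, \emph{On the equality of Hausdorff measure and Hausdorff content}, J. Fractal Geom. 2 (2015), 403--429; arXiv:1411.0867.

\bibitem[Ha]{Ha} M. Hata, \emph{On the structure of self-similar sets}, Japan J. Appl. Math. 2 (1985), 381--414.

\bibitem[Hoc]{Hoc} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014), 773--822.

\bibitem[Hop]{Hopf} H. Hopf, \emph{\"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege}, Comment. Math. Helv. 9 (1937), 303--319.

\bibitem[Ka]{Ka} V. A. Kaimanovich, \emph{Random walks on Sierpi\'nski graphs: hyperbolicity and stochastic homogenization}, in: Fractals in Graz 2001, Birkh\"auser, 2003, 145--183.

\bibitem[KT]{KT} K. Kamalutdinov and A. Tetenov, \emph{Even unique intersection point can break OSC: an example}, arXiv:1809.08595.

\bibitem[Ki]{Ki} J. Kigami, \emph{Geometry and Analysis of Metric Spaces via Weighted Partitions}, Lecture Notes in Math. 2265, Springer, 2020.

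\bibitem[KLW]{KLW} S.-L. Kong, K.-S. Lau and X.-Y. Wang, \emph{Gromov hyperbolic graphs arising from iterations}, Adv. Math. 389 (2021); arXiv:2006.12916.

\bibitem[LW1]{LW1} K.-S. Lau and X.-Y. Wang, \emph{Self-similar sets as hyperbolic boundaries}, Indiana Univ. Math. J. 58 (2009), 1777--1795.

\bibitem[LW2]{LW2} K.-S. Lau and X.-Y. Wang, \emph{On hyperbolic graphs induced by iterated function systems}, Adv. Math. 313 (2017), 357--378; arXiv:1610.03609.

\bibitem[MXZ]{MXZ} C. G. Moreira, J. Xi and Y. Zhang, \emph{Graphs of continuous but non-affine functions are never self-similar}, arXiv:2410.12962.

\bibitem[PS]{PS} M. Pollicott and K. Simon, \emph{The Hausdorff dimension of $\lambda$-expansions with deleted digits}, Trans. Amer. Math. Soc. 347 (1995), 967--983.

\bibitem[W]{W} X.-Y. Wang, \emph{Graphs induced by iterated function systems}, Math. Z. 277 (2014), 829--845; arXiv:1206.6171.

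\bibitem[Z]{Z} M. P. W. Zerner, \emph{Weak separation properties for self-similar sets}, Proc. Amer. Math. Soc. 124 (1996), 3529--3539.

\end{thebibliography}

\end{document}
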